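\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bp}{\mathbf p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\jb}[1]{\langle #1\rangle}
\title[Widom asymptotics for rough data]{Widom asymptotics for Schr\"odinger projections with Lipschitz potentials and rough domains}
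\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Widom formula for spatial compressions of the Fermi projection of $-h^2\Delta+V$ when $V$ is Lipschitz and the observation set has finite perimeter. The set may extend into the classically forbidden region. If its boundary has finite upper Minkowski content, the test function need only satisfy a Dini condition at the endpoints. For $C^{1,\gamma}$ domains and polyhedra, every R\'enyi entropy is determined up to a remainder of order $h^{1-n}$. No nondegeneracy of the Fermi energy is required in dimensions $n\ge3$, nor for smooth potentials in dimension two. Examples show that the Dini condition is optimal, that the threshold R\'enyi order for sets of finite perimeter is $1-1/n$, and that in dimension one the formula fails for H\"older potentials of any exponent below one.
\end{abstract}
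\maketitle

\section{Introduction}

Let free fermions fill the levels of $H_h=-h^2\Delta+V$ up to the energy $\mu$, and observe them in a set $\Omega\subset\R^n$. Their entanglement with the exterior and their number fluctuations are traces of functions of $T_h=\one_\Omega P_h\one_\Omega$, where $P_h$ is the Fermi projection. Deleporte and Lambert \cite{DL} conjectured a Widom formula for these traces. Ma and Zheng \cite{MZ} proved it, with remainder $o(h^{1-n}\log h^{-1})$, for a smooth potential, a regular energy, a smooth domain strictly inside $\{V<\mu\}$, and test functions with power decay at $0$ and $1$.

We weaken each of these hypotheses and reduce the remainder to its optimal order. In particular we treat the three questions left open in \cite[Section~1.4]{MZ}: moment bounds that are uniform in the exponent, logarithmic endpoint decay, and remainders of order $h^{1-n}$. The proof uses neither Fourier integral operators nor the variance asymptotic of \cite{DL}.

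\subsection{Assumptions and the main result}

Let $V\in L^1_{\rm loc}(\R^n;\R)$ be bounded below, and define $H_h$ by its quadratic form. We assume that, for some bounded open set $\cO$,
\begin{equation}\label{hyp:V}
 V|_{\overline\cO}\text{ is Lipschitz},\qquad V>\mu\text{ on }\partial\cO,\qquad V\ge\mu\text{ a.e.\ outside }\cO,
\end{equation}
and put $D=\{x\in\cO:V(x)<\mu\}$. Let $\Omega\subset\R^n$ be any bounded set of finite perimeter, with reduced boundary $\partial^*\Omega$, unit normal $\nu$, and surface measure $\sigma=\mathcal H^{n-1}|_{\partial^*\Omega}$. For $n=1$ we represent $\Omega$ as a finite union of intervals with disjoint closures. Nothing more is assumed if $n\ge3$. In lower dimensions we require the following.
\begin{itemize}
\item If $n=2$, either $V\in C^\infty(\cO)$ or $|V-\mu|^{-3/4}\in L^1(\cO)$.
\item If $n=1$, each solution of $V(x)=\mu$ in $\cO$ lies off $\partial\Omega$ and has a neighborhood on which $V$ is bi-Lipschitz.
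\end{itemize}
These are the standing assumptions. Set
\[
 P_h=\one_{(-\infty,\mu]}(H_h),\quad Q=\one_\Omega,\quad T_h=QP_hQ,\quad E_h=T_h(I-T_h),\quad M_h=(2\pi h)^{1-n}\log h^{-1}.
\]
With $c_{n-1}$ the volume of the unit ball in $\R^{n-1}$, equal to one if $n=1$, let
\[
 C_\Omega=\frac{c_{n-1}}{2\pi^2}\int_D(\mu-V)^{(n-1)/2}\,d\sigma,\qquad
 W(g)=\int_0^1\frac{g(t)\,dt}{t(1-t)},\qquad
 \omega_g(s)=\sup_{t(1-t)\le s}|g(t)|.
\]

Two optional conditions on $\Omega$ will appear. The first is finite upper Minkowski content:
\begin{equation}\label{hyp:M}
 |\{x:\dist(x,\partial\Omega)\le\rho\}|\le C\rho\qquad(0<\rho\le1).
\end{equation}
The second concerns the measure of short chords,
\[
 \mathfrak m(\rho)=\int_{S^{n-1}}\int\one\{z+t\omega\in\partial^*\Omega\text{ for some }0<|t|\le\rho\}\,|\omega\cdot\nu(z)|\,d\sigma(z)\,d\omega .
\]
Almost every line meets $\partial^*\Omega$ in a finite set, so $\mathfrak m(\rho)\to0$ as $\rho\downarrow0$. The condition is
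\begin{equation}\label{hyp:Ch}
 \mathfrak m(\rho)=O(\rho^\gamma)\quad\text{for some }\gamma>0 .
\end{equation}
Both conditions are automatic for $n=1$. They hold for $C^{1,\gamma}$ domains, for polyhedra, and for images of polyhedra under $C^{1,\gamma}$ diffeomorphisms. Indeed, in these cases a chord of length at most $\rho$ either satisfies $|\omega\cdot\nu|\le C\rho^\gamma$ or starts within $C\rho$ of an edge.

\begin{theorem}[Widom trace asymptotics]\label{thm:main}
Let $g\in C([0,1];\mathbb C)$ and $g(0)=g(1)=0$. Under the standing assumptions,
\begin{equation}\label{eq:main}
 \Tr g(T_h)=C_\Omega W(g)M_h+o(M_h)\qquad(h\downarrow0)
\end{equation}
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\ge2$ and $\omega_g(s)=O(s^{1-1/n})$;
\item $\Omega$ satisfies \eqref{hyp:M} and $\int_0^1\omega_g(s)\,ds/s<\infty$.
\end{enumerate}
If $\Omega$ satisfies \eqref{hyp:M} and \eqref{hyp:Ch}, and if for some $0<q\le1$
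\begin{equation}\label{hyp:g}
 g\in C^2((0,1)),\qquad |g^{(j)}(t)|\le C[t(1-t)]^{q-j}\quad(j=0,1,2),
\end{equation}
then
\begin{equation}\label{eq:sharp}
 \Tr g(T_h)=C_\Omega W(g)M_h+O(h^{1-n}).
\end{equation}
\end{theorem}

Case (ii) contains \cite[Theorem~1.1]{MZ}. When $|g|$ is monotone near each endpoint, its condition on $g$ says only that $W(|g|)<\infty$. For such $g$ we thus obtain the integrable case of \cite[Conjecture~1]{DL}, in the corrected normalization of \cite{MZ}.

The remainder in \eqref{eq:sharp} cannot in general be $o(h^{1-n})$. The substitution $(h,V,\mu)\mapsto(h/b,V/b^2,\mu/b^2)$ leaves $T_h$ unchanged and adds $C_\Omega W(g)(2\pi h)^{1-n}\log b$ to the main term.

\subsection{Entanglement entropy}

Let $s_\alpha(t)=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$, with the usual limit at $\alpha=1$. The R\'enyi entropy is $S_\alpha(h)=\Tr s_\alpha(T_h)$, and the particle number in $\Omega$ has variance $\operatorname{Var}N_\Omega=\Tr E_h$.

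\begin{corollary}[R\'enyi entropies]\label{cor:entropy}
If $\alpha>0$ and $\alpha\ge1-1/n$, then
\[
 S_\alpha(h)=\frac{\pi^2}6(1+\alpha^{-1})C_\Omega M_h+o(M_h).
\]
Under \eqref{hyp:M} this holds for all $\alpha>0$. If also \eqref{hyp:Ch} holds, the remainder is $O(h^{1-n})$, and
\[
 S_\alpha(h)=\frac{\pi^2}6(1+\alpha^{-1})\operatorname{Var}N_\Omega+O(h^{1-n}).
\]
\end{corollary}

\subsection{The transition spectrum}

The Dini class is reached through the following bound.

\begin{theorem}[Uniform transition moments]\label{thm:moments}
Assume \eqref{hyp:M}. There are $C,h_0>0$ such that
\[
 \Tr E_h^q\le\frac Cq\,h^{1-n}\log\Bigl(2+\frac qh\Bigr)\qquad(0<q\le1,\ 0<h\le h_0).
\]
\end{theorem}

The choice $q=1/L$ shows that, for every $L\ge1$, at most $Ch^{1-n}L\log(2+(hL)^{-1})$ eigenvalues of $E_h$ are at least $e^{-L}$.

\subsection{Limitations of the hypotheses}

\begin{theorem}[Sharpness]\label{thm:examples}\leavevmode
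\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $n=1$, $\Omega=(0,1)$, $\mu=1$ and $0<\alpha<1$. There is a potential $V\in C^\alpha(\R)$ which satisfies the standing assumptions except for Lipschitz continuity, such that $\Omega\Subset D$ and $\liminf_{h\downarrow0}M_h^{-1}\Tr E_h<C_\Omega$.
\item Let $n\ge2$, $D\ne\varnothing$ and $0<q<1-1/n$. There is an open set $\Omega\Subset D$ of finite perimeter with $\limsup_{h\downarrow0}M_h^{-1}\Tr E_h^q=\infty$.
\item Let $C_\Omega>0$, and let $\omega$ be continuous and nondecreasing, with $\omega(0)=0$ and $\int_0^1\omega(s)\,ds/s=\infty$. There is a continuous $g\ge0$ with $\omega_g\le\omega$ and $W(g)<\infty$ such that $\limsup_{h\downarrow0}M_h^{-1}\Tr g(T_h)=\infty$.
\end{enumerate}
\end{theorem}

Three points are not settled here. We do not know whether (a) has an analogue for $n\ge2$, or whether the integrability assumption on nonsmooth planar potentials is needed. For $n=1$ we do not treat endpoints of $\Omega$ located at turning points.

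\subsection{Previous results and proof strategy}

For Fourier projections, the trace formula goes back to Landau and Widom \cite{LW} in dimension one. It was conjectured in general by Widom \cite{Widom} and proved by Sobolev \cite{Sob13}. The class \eqref{hyp:g} comes from \cite{Sob17}, and the application to entropy from \cite{GK,LSS}. Still for Fourier projections, Fournais, Larsen, Seiringer and Solovej \cite{FLSS} treated sets of finite perimeter. Kulikov and Larsen \cite{KL} introduced the Dini envelope condition and proved the analogue of Theorem~\ref{thm:moments} when one of the two sets is a finite union of parallelepipeds. Azimifard \cite{Az} removed that restriction. In the present setting, the closest results are the variance formula of \cite{DL} and the theorem of \cite{MZ}.

\emph{Transition moments.} Section~\ref{sec:moments} follows the Whitney decomposition scheme of \cite{KL}. As in \cite{Az}, a band-limited approximation of growing order cancels exactly between separated sets. We construct it from the wave equation, and replace Fourier analysis by powers of one operator of finite range. The spectral input, in Section~\ref{sec:local}, is a cluster bound proved by the energy-flux method that Smith \cite{Smith} used for Lipschitz metrics.

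\emph{One energy scale at a time.} Energies at distance $\delta$ below $\mu$ correspond to the length $r=h/\delta$. We write their contribution as an average over wave packets. When $h\ll\delta\ll1$, each packet moves along a straight line, and a dilation identity shows that its spectral measure is nearly constant at scale $\delta$. A typical line crosses $\partial^*\Omega$ at most once on the length $r$. The pair $(P_h,Q)$ then acts on the packet as in the Hardy model of \cite{LW,MZ}. This realizes the heuristic of Swingle \cite{Swingle}, in which every line carries a one-dimensional chiral mode. Section~\ref{sec:hardy} proves a quantitative stability theorem for the model, and Section~\ref{sec:scale} applies it. The errors are summed over scales in Section~\ref{sec:global}. Section~\ref{sec:examples} contains the examples.

We write $\|\cdot\|_p$ for Schatten (quasi-)norms, $s_j$ for singular values, and $\jb t=(1+|t|^2)^{1/2}$. For $p\le1$ the functional $\|\cdot\|_p^p$ is subadditive. Note that $\Tr E_h^q=\|(I-Q)P_hQ\|_{2q}^{2q}=\|(I-P_h)QP_h\|_{2q}^{2q}$. The facts we use about sets of finite perimeter are in \cite[Chapters~2 and~3]{AFP}.

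\section{Local spectral bounds and bounded replacement}\label{sec:local}

Choose $v_0>0$ with $V\ge\mu+2v_0$ on $\partial\cO$. Let $V_{\rm c}=\min\{V,\mu+v_0\}$ on $\cO$ and $V_{\rm c}=\mu+v_0$ elsewhere. This potential is bounded and globally Lipschitz. Shifting the energy and dividing the Hamiltonian by a constant changes $C_\Omega M_h$ only by $O(h^{1-n})$. We may therefore assume
\begin{equation}\label{eq:norm}
 \mu=4,\qquad 3\le V_{\rm c}\le5 .
\end{equation}
In Sections~\ref{sub:count}, \ref{sec:moments} and~\ref{sec:scale}, the letters $V,H,P$ denote $V_{\rm c}$, its Hamiltonian $H_h^{\rm c}$, and its Fermi projection $P_h^{\rm c}$. We put $P^\perp=I-P$ and $\cE(x)=\mu-V(x)\in[-1,1]$.

\subsection{Spectral clusters}\label{sub:count}

The diagonal of the kernel of a spectral projection $\Pi$ is $\Pi(x,x)=\sup\{|u(x)|^2:u=\Pi u,\ \|u\|\le1\}$.

\begin{lemma}[Pointwise cluster bound]\label{lem:cluster}
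Let $E\in\R$, $\eta>0$ and $k^2=|E-V(x)|+\eta+h^{2/3}$. Then
\[
 \one_{[E-\eta,E+\eta]}(H)(x,x)\le Ch^{-n}k^{n-2}(\eta+h/k).
\]
\end{lemma}
\begin{proof}
In the coordinates $x+hy/k$, the operator $k^{-2}(H-E)$ becomes $\mathcal L=-\Delta+U-E_0$, where
\[
 U(0)=0,\qquad|\nabla U|\le C\epsilon,\qquad|E_0|\le1,\qquad\epsilon=\eta/k^2+h/k^3\le2 .
\]
We must show $|u(0)|^2\le C\epsilon$ for unit vectors in the range of $\one\{|\mathcal L|\le\eta/k^2\}$. Iterating the interior $W^{2,p}$ estimates for the equations $-\Delta\mathcal L^ju=\mathcal L^{j+1}u-(U-E_0)\mathcal L^ju$ gives
\begin{equation}\label{eq:elliptic}
 |u(0)|\le C\sum_{j=0}^n\|\mathcal L^ju\|_{L^2(B(0,1))}.
\end{equation}
Each $\mathcal L^ju$ lies in the same range and has norm at most one. It is thus enough to prove $\|u\|_{L^2(B(0,1))}^2\le C\epsilon$. We may assume that $\epsilon$ is small, and then $|E_0|\ge1/2$.

Multiply $u$ by a smooth cutoff at scale $c/\epsilon$, on whose support $|U|\le1/8$, and call the result $u_1$. Truncate $U$ at $\pm1/8$. By Caccioppoli's inequality, $\|\mathcal Lu_1\|\le C\epsilon$. Take a smooth partition $1=\theta_0+\sum_{j,\pm}\theta_{j,\pm}$ of momentum space, with $\theta_0=0$ on $\{1/4\le|\xi|^2\le2\}$ and $\theta_{j,\pm}$ compactly supported in $\{\pm\xi_j\ge c\}$. Put $\mathsf D=-i\nabla$. Schur's test gives $\|[U,\theta(\mathsf D)]\|\le C\epsilon$, so each piece $v=\theta(\mathsf D)u_1$ satisfies $\|\mathcal Lv\|\le C\epsilon$.

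On $\supp\theta_0$ we have $||\xi|^2-E_0|\ge1/4$, and this piece has norm $O(\epsilon)$. For $\theta_{j,\pm}$, choose a real Schwartz function $\zeta(y_j)$ with $\zeta\ge1$ on $[-1,1]$ and Fourier support in $[-c/2,c/2]$. Let $b$ be a bounded primitive of $\zeta^2$. Since $i[\mathcal L,b]=2\zeta\mathsf D_j\zeta$,
\[
 c\|\zeta v\|^2\le2|\langle\zeta v,\mathsf D_j\zeta v\rangle|\le2\|b\|_\infty\|\mathcal Lv\|\|v\|\le C\epsilon .\qedhere
\]
\end{proof}

Two pieces of notation account for turning points in low dimensions. Let $w=|V-\mu|^{-1/2}$ if $n=2$ and the original potential is not smooth on $\cO$, and let $w=0$ otherwise. Thus $w\in L^{3/2}(\cO)$, and $w$ is bounded outside $\cO$. If $n=1$, let $\cN$ be a bounded neighborhood of $\{V=\mu\}$ at positive distance from $\partial\Omega$. If $n\ge2$, let $\cN=\varnothing$.

\begin{lemma}[Windows at the Fermi energy]\label{lem:window}
Let $\Pi_\eta=\one_{[\mu-\eta,\mu+\eta]}(H)$ and $\mathfrak d(\eta)=h^{-n}\eta(1+\eta)^{n/2-1}$. For $\eta\ge h$,
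\[
 \Pi_\eta(x,x)\le C\bigl(\mathfrak d(\eta)+h^{1-n}w(x)\bigr)\quad(x\notin\cN),\qquad\int_\cN\Pi_\eta(x,x)\,dx\le C\mathfrak d(\eta).
\]
Moreover, $\rank P\le Ch^{-n}$, and $\rank\Pi_\eta\le Ch^{-n}\eta$ for $h\le\eta\le c$.
\end{lemma}
\begin{proof}
The pointwise bound follows from Lemma~\ref{lem:cluster}, except when $n=2$, $w=0$, $\eta\le1$ and $V(x)\le\mu+v_0/2$. For this case we use the theorem of Smith and Zworski \cite{SZ}: if $\widetilde V\in C^\infty(\R^2;\R)$, and $u$ is supported in a fixed compact set with $\|u\|\le1$ and $\|(-h^2\Delta+\widetilde V)u\|\le h\le1$, then $\|u\|_\infty\le Ch^{-1/2}$.

The constant is uniform for the potentials $\widetilde V-E$, $|E|\le5$. Otherwise there would be quasimodes $u_j$, with parameters $h_j,E_j$, such that $h_j^{1/2}\|u_j\|_\infty\ge e^{j^2}$. Place cut-off copies of $e^{-2j^2}(\widetilde V-E_j)$, shrunk by the factor $2^{-j}$, on disjoint discs converging to a point. Their sum is smooth, and the rescaled $u_j$ contradict the theorem with parameters $e^{-j^2}2^{-j}h_j$.

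Now take $\chi\in C_c^\infty(\{V<\mu+v_0\})$ equal to one on $\{V\le\mu+v_0/2\}$. Apply the theorem to $\chi u$, where $u$ is spectrally supported in a window of length $h$, and sum over $O(\eta/h)$ windows. This completes the pointwise bound.

An eigenfunction with eigenvalue at most $\mu+v_0/2$ has a fixed fraction of its mass in $\cO$, because $V=\mu+v_0$ outside $\cO$. Integration over $\cO$ therefore bounds $\rank P$, and also $\rank\Pi_\eta$ when $n\ge2$.

For $n=1$ it remains to prove $\rank\Pi_\eta\le C\eta/h$ for small $\eta\ge h$. This also bounds the integral over $\cN$, larger $\eta$ being covered by Lemma~\ref{lem:cluster}. A Dirichlet condition at one point changes counting functions by at most one, so we may treat finitely many intervals separately. Those with $V\ge\mu+c$ contribute nothing. On those with $V\le\mu-c$, put $k=\sqrt{E-V}$. The Pr\"ufer equation $\vartheta'=k/h+(k'/2k)\sin2\vartheta$ shows that the counting function is $(\pi h)^{-1}\int k+O(1)$. Near a turning point, say with $V$ increasing, we have $V(x-t)\le V(x)-3\eta$ for $t=C\eta$. The Dirichlet counting functions then satisfy
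\[
 N_{[a,b]}(\mu+\eta)\le N_{[a-t,b-t]}(\mu-2\eta)\le N_{[a,b]}(\mu-2\eta)+Ct/h+1 .\qedhere
\]
\end{proof}

\subsection{The comparison theorem}

The next statement is a version of \cite[Theorem~2.1]{MZ} that is uniform in the exponent.

\begin{proposition}\label{prop:compare}
For $0<p\le1$ and $h\le h_0$, one has $\|P_h-P_h^{\rm c}\|_p^p\le Cp^{-1}h^{1-n}$.
\end{proposition}
\begin{proof}
Choose smooth real functions with $\chi^2+\widetilde\chi^2=1$, where $\chi=1$ on $\{V_{\rm c}\le\mu+v_0/2\}$ and $\supp\chi\subset\{V_{\rm c}<\mu+v_0\}$. For $E\le\mu$ and small $h$, the IMS formula gives
\[
 \langle u,(H_h-E)u\rangle\ge\langle\chi u,(H_h^{\rm c}-E-h)\chi u\rangle+h^2\|\nabla(\widetilde\chi u)\|^2 .
\]
Hence $u\mapsto\chi u$ is injective on the range of $\one\{H_h\le E\}$, and the counting functions satisfy $N(E)\le N^{\rm c}(E+h)$. The same holds with the operators exchanged. By Lemma~\ref{lem:window}, each operator has $O(h^{-n})$ eigenvalues in $(-\infty,\mu]$, and $O(h^{1-n})$ of these lie in $[\mu-h,\mu]$.

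Let $u$ be a normalized eigenfunction of $H_h$ with eigenvalue $\lambda\le\mu-h$. Put $\varphi=c\min\{1,(4(V_{\rm c}-\mu)/v_0-1)_+\}$, with $c$ so small that $|\nabla\varphi|^2\le v_0/4$. In Agmon's identity
\[
 h^2\|\nabla(e^{\varphi/h}u)\|^2+\int(V-\lambda-|\nabla\varphi|^2)e^{2\varphi/h}|u|^2=0,
\]
the factor in parentheses is at least $h$ where $\varphi>0$, and it is bounded below elsewhere. Thus $u$ is exponentially small in $H^1(\{V_{\rm c}>\mu+v_0/2\})$. Consequently $(1-\chi)u$, $(H_h^{\rm c}-\lambda)\chi u$, and hence $(I-P_h^{\rm c})u$ are exponentially small. The same argument applies with the operators exchanged. It follows that
\[
 P_h-P_h^{\rm c}=(I-P_h^{\rm c})P_h-P_h^{\rm c}(I-P_h)
\]
has $O(h^{-n})$ nonzero singular values, of which $O(h^{1-n})$ exceed $e^{-c/h}$. Finally, $h^{-n}e^{-cp/h}\le h^{1-n}/(cp)$.
\end{proof}

\section{Uniform Schatten estimates}\label{sec:moments}

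An operator $G$ has \emph{range} $\rho$ if $\one_XG\one_Y=0$ whenever $\dist(X,Y)>\rho$. By finite propagation speed, $\cos(t\sqrt H)$ has range $h|t|$. Hence $F(\sqrt H)$ has range $h/\delta$ if $F$ is an even Schwartz function with Fourier support in $[-1/\delta,1/\delta]$.

\begin{lemma}[A single cube]\label{lem:cube}
Let $Z$ be a cube of side $\ell\le1$ within distance $C\ell$ of $\partial\Omega$, and let $Z^*$ be its closed $\ell$-neighborhood. Suppose that $Z^*\subset\Omega$ or $\ell\le h/p$, where $0<p\le1$. Then
\[
 \|(I-Q)P\one_Z\|_p^p\le C\Bigl(p^{-1}(\ell/h)^{n-1}+p^{-n}+h^{1-n}\int_{Z^*}w\Bigr).
\]
\end{lemma}
\begin{proof}
Fix an even Schwartz function $\zeta>0$ with integral one and Fourier support in $[-1,1]$. Choose $b\ge1$ with $\int_{|s|>b}\zeta\le1/100$. For an integer $L\ge1$, put $\delta=Lh/\ell\ge h$ and $\Pi=\one\{|\sqrt H-2|\le b\delta\}$. Define
\[
 G=C\sum_\pm\zeta\bigl((\sqrt H\pm2)/\delta\bigr),\qquad F=\bigl(\one_{[-2,2]}*\delta^{-1}\zeta(\cdot/\delta)\bigr)(\sqrt H),
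\]
with the constant chosen so that $G\ge\Pi$. Both operators have range $\ell/L$. Also $0\le F\le I$ and $\|(F-P)(I-\Pi)\|\le1/100$.

Since $\mathfrak d(s(4+s))\le Ch^{-n}(s+s^n)$, a dyadic decomposition and Lemma~\ref{lem:window} give
\[
 e^2\|\one_{Z^*}G\|_2^2\le N_L:=C\Bigl(L(\ell/h)^{n-1}+L^n+h^{1-n}\int_{Z^*}w\Bigr).
\]
Here we used that $\ell\ge c$ whenever $Z^*$ meets $\cN$. The range of $G$ implies
\[
 \Pi\one_Z=(\Pi G^{-L})(\one_{Z^*}G\one_{Z^*})^L\one_Z,\qquad\|\Pi G^{-L}\|\le1 .
\]
Therefore
\begin{equation}\label{eq:power}
 s_j(\Pi\one_Z)\le\bigl(j^{-1/2}\|\one_{Z^*}G\|_2\bigr)^L\le e^{-L}\qquad(j\ge N_L).
\end{equation}

The polynomial $B_L(t)=\sum_{k>L/2}\binom Lkt^k(1-t)^{L-k}$ maps $[0,1]$ into itself. It is at most $5^{-L}$ for $t\le1/100$ and at least $1-5^{-L}$ for $t\ge99/100$. Thus $\|(P-B_L(F))(I-\Pi)\|\le e^{-L}$, and $B_L(F)$ has range $\ell$. If $Z^*\subset\Omega$, then $(I-Q)B_L(F)\one_Z=0$, and \eqref{eq:power} gives
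\[
 s_j\bigl((I-Q)P\one_Z\bigr)\le2e^{-L}\qquad(j\ge N_L).
\]
If instead $\ell\le h/p$, the same bound holds for $L\ge L_0=\lceil2/p\rceil$, since then $P\le\Pi$. In both cases
\[
 \|(I-Q)P\one_Z\|_p^p\le N_{L_0}+2\sum_{L\ge L_0}(N_{L+1}-N_L+1)e^{-pL},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
It suffices to consider $p=2q\le1$. By Proposition~\ref{prop:compare}, we may replace $P_h$ by $P$. For $p\le h$ the bound follows from $\rank P\le Ch^{-n}$. Otherwise let $\ell_0$ be the dyadic number in $(h/2p,h/p]$. Among the dyadic cubes with side in $[\ell_0,1]$ and $Z^*\subset\Omega$, take the maximal ones. Cover the rest of $\Omega$ by dyadic cubes of side $\ell_0$.

Every chosen cube of side $\ell$ is within $C\ell$ of $\partial\Omega$. By \eqref{hyp:M} there are $O(\ell^{1-n})$ of them, and their neighborhoods $Z^*$ have bounded overlap. Subadditivity and Lemma~\ref{lem:cube} give
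\[
 \|(I-Q)PQ\|_p^p\le C\sum_{\ell_0\le\ell\le1}\bigl(p^{-1}h^{1-n}+\ell^{1-n}p^{-n}\bigr)\le Cp^{-1}h^{1-n}\log(2+p/h),
\]
where the sum runs over dyadic $\ell$.
\end{proof}

\section{The Hardy model and its stability}\label{sec:hardy}

\subsection{The model}

For $\phi\in L^2(\R_\lambda)$, write $\phi(\lambda)=(2\pi)^{-1/2}\int e^{-it\lambda}\check\phi(t)\,dt$. Let $f(\mathsf t)$ be the operator that multiplies $\check\phi$ by $f$, and put $|\phi|_N=\sum_{j+k\le N}\|\lambda^j\partial^k\phi\|$. Let $\cI\subset\R$ be a half-line with endpoint $t_0$, or else $\varnothing$ or $\R$, in which case we set $t_0=\infty$. On $L^2(\R_-)$ define
\[
 S_\cI=\one_{\R_-}\one_\cI(\mathsf t)\one_{\R_-}.
\]
For a half-line, $S_\cI=e^{-it_0\lambda}S_{\cI-t_0}e^{it_0\lambda}$. We use the classical Mellin diagonalization \cite{LW}, in the form of \cite[Lemma~5.1]{MZ}: for $t_0=0$, the unitary map $\mathcal M\phi(s)=e^{s/2}\phi(-e^s)$ turns $S_\cI$ into the Fourier multiplier $\beta(\pm k)$, where
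\[
 \beta(k)=(1+e^{2\pi k})^{-1}
\]
and the sign depends on the orientation of $\cI$.

The function $\beta$ maps the strip $|\operatorname{Im}k|<1/4$ conformally onto the disc $\mathbb D$ with diameter $[0,1]$. For $0<q\le1$, let $\mathcal A_q$ consist of the functions holomorphic in $\mathbb D$ and continuous on its closure for which
\[
 \|g\|_{\mathcal A_q}=\sup_{z\in\mathbb D}|g(z)|\,|z(1-z)|^{-q}<\infty .
\]
Fix a real $\psi\in C_c^\infty((-2,-1))$ with $\int\psi^2\,d\lambda/|\lambda|=1$, and put $F_\cI=\langle\psi,g(S_\cI)\psi\rangle$. For $t_0=0$, the kernel of $g(S_\cI)$ is smooth, with diagonal
\[
 \frac1{2\pi|\lambda|}\int g(\beta(k))\,dk=\frac{W(g)}{4\pi^2|\lambda|}.
\]
Fourier inversion therefore gives, for either orientation,
\begin{equation}\label{eq:Fint}
 \int_\R F_\cI\,dt_0=\frac{W(g)}{2\pi}.
\end{equation}
With $b=\one_\cI(0)$, the decay of $\check\psi$ and the bound $|g(t)|\le\|g\|_{\mathcal A_q}|t-b|^q$ imply, for every $M$,
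\begin{equation}\label{eq:Fdecay}
 \|(S_\cI-b)\psi\|\le C_M\jb{t_0}^{-M},\qquad|F_\cI|\le C_M\|g\|_{\mathcal A_q}\jb{t_0}^{-M}.
\end{equation}

\subsection{Approximate copies of the model}

\begin{theorem}[Stability]\label{thm:stable}
Let $A$ be a self-adjoint operator, $Q$ an orthogonal projection, and $u$ a vector in a Hilbert space. Put $P=\one\{A\le0\}$, $S=PQP$ and $J\phi=\phi(A)u$. Suppose that $\fc\ge0$, $\fe>0$, $N\ge2$, and that for all Schwartz functions $\phi$,
\begin{gather}
 \bigl|\|J\phi\|^2-\fc\|\phi\|^2\bigr|\le\fe^2|\phi|_N^2,\label{eq:H1}\\
 \|(I-Q)J\phi\|\le\fe|\phi|_N\ \text{ if }\supp\check\phi\subset\cI,\qquad
 \|QJ\phi\|\le\fe|\phi|_N\ \text{ if }\supp\check\phi\subset\R\setminus\cI.\label{eq:H2}
\end{gather}
There are $C$ and $\theta\in(0,1)$, depending only on $N,q,\psi$, such that
\[
 |\langle J\psi,g(S)J\psi\rangle-\fc F_\cI|\le C\|g\|_{\mathcal A_q}(\fc+\fe^2)^{1-\theta}\fe^{2\theta}.
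\]
\end{theorem}
\begin{proof}
By homogeneity, assume $\fc+\fe^2=1$ and $\|g\|_{\mathcal A_q}=1$. Then $\|J\phi\|\le\|\phi\|+\fe|\phi|_N$.

\smallskip\noindent\emph{Approximate intertwining.}
We claim that, with $\theta_1=1/(4N+2)$,
\begin{equation}\label{eq:inter}
 \|SJ\phi-J\widetilde\phi\|\le\|S_\cI\phi-\widetilde\phi\|+C\fe^{\theta_1}(|\phi|_N+|\widetilde\phi|_N)\qquad(\phi,\widetilde\phi\in C_c^\infty(\R_-)).
\end{equation}
Let $\vartheta$ be a smooth step function equal to zero on $(-\infty,1/2]$ and to one on $[1,\infty]$. For $\Lambda\ge1$, put
\[
 \phi_{\rm in}=\vartheta(\Lambda\dist(\mathsf t,\R\setminus\cI))\phi,\qquad\phi_{\rm out}=\vartheta(\Lambda\dist(\mathsf t,\cI))\phi .
\]
These differ from the sharp truncations of $\phi$ by $O(\Lambda^{-1/2}|\phi|_N)$ in $L^2$, and their seminorms are $O(\Lambda^N|\phi|_N)$. Hence \eqref{eq:H2} gives
\[
 \|QJ\phi-J\phi_{\rm in}\|\le C(\Lambda^{-1/2}+\fe\Lambda^N)|\phi|_N .
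\]
Let $\chi(\lambda)=1-\vartheta(\Lambda\lambda)$, so that $P=P\chi(A)$. Since $\|\phi_{\rm in}\|_\infty\le C|\phi|_N$,
\[
 \|PJ(\phi_{\rm in}-\widetilde\phi)\|\le\|J\chi(\phi_{\rm in}-\widetilde\phi)\|\le\|S_\cI\phi-\widetilde\phi\|+C(\Lambda^{-1/2}+\fe\Lambda^{2N})(|\phi|_N+|\widetilde\phi|_N).
\]
The choice $\Lambda=\fe^{-2\theta_1}$ proves \eqref{eq:inter}.

\smallskip\noindent\emph{Distant endpoints.}
By \eqref{eq:Fdecay} and \eqref{eq:inter}, $\|(S-b)J\psi\|\le C(\jb{t_0}^{-1}+\fe^{\theta_1})$. Jensen's inequality gives
\begin{equation}\label{eq:far}
 |\langle J\psi,g(S)J\psi\rangle|+|F_\cI|\le C(\jb{t_0}^{-1}+\fe^{\theta_1})^q .
\end{equation}

\smallskip\noindent\emph{Resolvents.}
Let $t_0$ be finite and $z\in\partial\mathbb D\setminus\{0,1\}$. Put $d=\dist(z,[0,1])=|z(1-z)|$ and $\phi_z=(S_\cI-z)^{-1}\psi$. The image under $\beta$ of the strip $|\operatorname{Im}k|\le1/8$ is a narrower lens with vertices $0$ and $1$, so $|\beta(k)-z|\ge cd$ on this strip. Shifting the contour in the Mellin representation to $\operatorname{Im}k=\pm1/8$ gives
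\[
 |\partial_s^j\mathcal M(e^{it_0\lambda}\phi_z)(s)|\le C_j\jb{t_0}^{j+2}d^{-1}e^{-|s|/8}.
\]
A smooth cutoff to $|s|\le1+\log\Lambda$ thus produces $\phi\in C_c^\infty(\R_-)$ with
\[
 \|\phi-\phi_z\|\le C\jb{t_0}^Cd^{-1}\Lambda^{-1/8},\qquad|\phi|_N\le C\jb{t_0}^Cd^{-1}\Lambda^C .
\]
Apply \eqref{eq:inter} with $\widetilde\phi=z\phi+\psi$, and let $\Lambda$ be a small power of $1/\fe$. For some $\theta_2>0$ we obtain
\[
 \|J\phi-(S-z)^{-1}J\psi\|\le C\jb{t_0}^Cd^{-2}\fe^{\theta_2}.
\]
Together with the polarized form of \eqref{eq:H1} and the trivial bound, this gives
\[
 |\langle J\psi,(S-z)^{-1}J\psi\rangle-\fc\langle\psi,\phi_z\rangle|\le Cd^{-1}\min\{1,\jb{t_0}^C\fe^{\theta_2}/d\}\le Cd^{-1-q/2}(\jb{t_0}^C\fe^{\theta_2})^{q/2}.
\]
Since $|g(z)|\le d^q$, Cauchy's formula on $\partial\mathbb D$ converges absolutely and represents $g$ on all of $[0,1]$. It bounds the difference in the theorem by $C(\jb{t_0}^C\fe^{\theta_2})^{q/2}$. Use this estimate when $\jb{t_0}^C\le\fe^{-\theta_2/2}$, and \eqref{eq:far} otherwise.
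\end{proof}

\section{The trace formula at a single energy scale}\label{sec:scale}

For $h\le\delta\le1$, set
\[
 r=h/\delta,\qquad A=(H-\mu)/\delta,\qquad S=PQP,\qquad\widetilde E=S(I-S)=PQP^\perp QP,
\]
and define
\[
 \tau_\delta(g)=\Tr\psi(A)g(S)\psi(A).
\]
We treat two cases together.
\begin{itemize}
\item If \eqref{hyp:M} holds, let $q\in(0,1]$ be arbitrary and $\Gamma_r=\partial\Omega$.
\item Otherwise $n\ge2$. Let $q=1-1/n$ and $\Gamma_r=\{z\in\partial^*\Omega:\sigma(B(z,r))\ge\frac12c_{n-1}r^{n-1}\}$.
\end{itemize}
Put
\[
 \varepsilon=\delta+r+\mathfrak m(\sqrt r)+\sigma(\partial^*\Omega\setminus\Gamma_r).
\]
Since $\sigma$ has density one on $\partial^*\Omega$, we have $\varepsilon\to0$ as $\delta,r\to0$.

\begin{theorem}[Single-scale trace formula]\label{thm:scale}
There are $C,\theta>0$ such that, for $g\in\mathcal A_q$ and $h\le\delta\le1$,
\[
 |\tau_\delta(g)-(2\pi h)^{1-n}C_\Omega W(g)|\le C\|g\|_{\mathcal A_q}h^{1-n}\varepsilon^\theta .
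\]
\end{theorem}

\subsection{Concentration near the boundary}

Let $\varrho(x)=\jb A^{-4n}(x,x)$, so that $\|f\jb A^{-2n}\|_2^2=\int|f|^2\varrho$. Let $\cB=\{x\in\cO:w(x)>1/r\}$, which is empty unless $n=2$. Lemma~\ref{lem:window} and $w\in L^{3/2}(\cO)$ give
\begin{equation}\label{eq:rho}
 \varrho\le Ch^{1-n}(r^{-1}+w\one_\cB)\text{ off }\cN,\qquad\int_\cB w\le Cr^{1/2},\qquad\int_\cN\varrho\le Cr^{-1}.
\end{equation}
For $K\ge1$, put $X_K=\{x:\dist(x,\Gamma_r)\le Kr\}$. Then
\begin{equation}\label{eq:XK}
 |X_K|\le CK^nr,\qquad\int_{X_K}\varrho\le CK^nh^{1-n}.
\end{equation}
The first bound follows from \eqref{hyp:M}, or in the second case from a maximal disjoint family of balls $B(z,r)$ with $z\in\Gamma_r$. For the second, note that $Kr\ge c$ if $X_K$ meets $\cN$.

We also have, for $R\ge0$ and every $M$,
\begin{equation}\label{eq:decay}
 \|\one_X\psi(A)\one_Y\|_2^2\le C_M\jb R^{-M}\min\Bigl\{\int_X\varrho,\int_Y\varrho\Bigr\}\qquad\text{if }\dist(X,Y)\ge Rr .
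\end{equation}
Indeed, $\psi((s^2-4)/\delta)$ consists of two bumps of width $O(\delta)$ near $s=\pm2$. For $R\ge1$, cut off its Fourier transform smoothly and evenly to $|t|\le R/2\delta$. This writes $\psi(A)$ as an operator of range $Rr/2$ plus a function of $A$ bounded by $C_MR^{-M}\jb A^{-2n}$.

\begin{lemma}[Exterior contribution]\label{lem:exterior}
For $K\ge1$,
\[
 \|\widetilde E^{q/2}\psi(A)\one_{X_K^c}\|_2^2\le Ch^{1-n}(K^{-1}+\varepsilon^{1/8}).
\]
Consequently, for $\eta>0$,
\begin{equation}\label{eq:apriori}
 \tau_\delta\bigl([t(1-t)]^q\bigr)\le Ch^{1-n},\qquad\tau_\delta\bigl(\min\{t(1-t),\eta\}^q\bigr)\le Ch^{1-n}(\eta^qK^n+K^{-1}+\varepsilon^{1/8}).
\end{equation}
\end{lemma}
\begin{proof}
Since $P^\perp\psi(A)=0$, Jensen's inequality gives, for any set $Z$ and any constant $b$,
\begin{equation}\label{eq:jensen}
 \|\widetilde E^{q/2}\psi(A)\one_Z\|_2^2\le\|\psi(A)\one_Z\|_2^{2-2q}\,\|(Q-b)\psi(A)\one_Z\|_2^{2q}.
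\end{equation}
Under \eqref{hyp:M}, apply this to the parts of $X_{2R}\setminus X_R$ inside and outside $\Omega$, with $b=1$ and $b=0$. By \eqref{eq:XK} and \eqref{eq:decay}, they contribute $O(h^{1-n}R^{n-Mq})$. Sum over $R=2^jK$.

In the second case, tile $\R^n$ by cubes $Z$ of side $r$. Let $b_Z$ be a value that $\one_\Omega$ takes on at least half of $Z$. The relative isoperimetric inequality on the concentric cube $2^kZ$ gives
\[
 |\{y\in2^kZ:\one_\Omega(y)\ne b_Z\}|^q\le C2^{nk}\sigma(2^kZ).
\]
Apply \eqref{eq:jensen} to $Z\setminus\cB$, for which $\|\psi(A)\one_{Z\setminus\cB}\|_2^2\le C(r/h)^{n-1}$. Split $Q-b_Z$ into its parts off and on $\cB$. By \eqref{eq:rho} and \eqref{eq:decay}, for every $M$,
\[
 \|\widetilde E^{q/2}\psi(A)\one_{Z\setminus\cB}\|_2^2\le C_Mh^{1-n}\sum_{k\ge1}2^{-Mk}\sigma(2^kZ)+C(r/h)^{1/2}\|\one_\cB\psi(A)\one_Z\|_2 .
\]
The last term occurs only for $n=2$, $q=1/2$. Sum over the cubes that meet $X_K^c$. A point belongs to $O(2^{nk})$ of the cubes $2^kZ$, and a point of $\Gamma_r$ belongs to none unless $2^k\ge cK$. The first terms therefore add up to at most $Ch^{1-n}(\sigma(\partial^*\Omega\setminus\Gamma_r)+K^{-1})$.

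Now let $n=2$. The cubes within distance $2^kr$ of $\cB$ lie in $\{|V-\mu|\le C2^kr\}$. By Chebyshev's inequality and the boundedness of $\cB$, their total area is $O(4^kr^{3/4})$. Group the cubes by their dyadic distance from $\cB$. By Cauchy--Schwarz and \eqref{eq:decay}, the last terms add up to at most
\[
 C\sum_{k\ge0}(4^kh^{-1}r^{-1/4})^{1/2}(2^{-Mk}h^{-1}r^{1/2})^{1/2}\le Ch^{-1}r^{1/8}.
\]
Finally, $\|\psi(A)\one_\cB\|_2^2\le Ch^{-1}r^{1/2}$. This proves the first assertion. The bounds \eqref{eq:apriori} follow from it and \eqref{eq:XK}.
\end{proof}

\subsection{A mesoscopic Weyl law}

Fix a real $\gamma\in C_c^\infty(B(0,1))$ with $\|\gamma\|=1$. For $0<\kappa\le1$, define
\[
 \gamma_x(y)=(\kappa/h)^{n/2}\gamma(\kappa(y-x)/h),\qquad u_{x,\xi}=e^{i\xi\cdot(y-x)/h}\gamma_x,\qquad J\phi=\delta^{-1/2}\phi(A)u_{x,\xi}.
\]
With $\bp=-ih\nabla$, Plancherel's theorem gives, for bounded $G$ and $\Xi\subset\R^n$,
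\begin{equation}\label{eq:resolution}
 \int_\Xi\|Gu_{x,\xi}\|^2\,d\xi=(2\pi h)^n\|G\gamma_x\one_\Xi(\bp)\|_2^2,\qquad\int\gamma_x(y)^2\,dx=1 .
\end{equation}
The spectral density of $\bp^2$ in the state $u_{x,\xi}$ is
\[
 \fc_\xi(E)=\tfrac12E^{n/2-1}\int_{S^{n-1}}\kappa^{-n}\bigl|\widehat\gamma\bigl((\sqrt E\omega-\xi)/\kappa\bigr)\bigr|^2\,d\omega\quad(E>0),
\]
and $\fc_\xi(E)=0$ for $E\le0$. Its $C^1$ norm on $[\kappa/2,2]$ is at most $C\kappa^{-C}$. Put $\fc(x,\xi)=\fc_\xi(\cE(x))$.

\begin{lemma}[Flatness of the spectral measure]\label{lem:weyl}
There are $N,C,c$ such that, if $\varepsilon\le c\kappa^2$, $\cE(x)\ge\kappa$ and $|\xi|\le2$, then
\[
 \bigl|\|J\phi\|^2-\fc(x,\xi)\|\phi\|^2\bigr|\le C\kappa^{-C}\varepsilon^{1/16}|\phi|_N^2 .
\]
\end{lemma}
\begin{proof}
In this proof $\lesssim$ allows factors $C\kappa^{-C}$. In the coordinates $x+hy$, the operator $H-V(x)$ becomes $\mathcal H=-\Delta+U$, with $U(0)=0$ and $|\nabla U|\le Ch$. The packet becomes a function $u$ supported in $B(0,1/\kappa)$ and bounded in $H^1$. Put $R=(\mathcal H-z)^{-1}$ and $m(z)=\langle u,Ru\rangle$, where
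\[
 z=E+i\eta,\qquad|E-\cE(x)|\le\kappa/4,\qquad h\le\eta\le1 .
\]
Let $R_0,m_0$ be the corresponding objects for $U=0$.

On $\supp u$ we have $E-U\ge\kappa/2$. Lemma~\ref{lem:cluster} and $\|u\|_{L^1}\lesssim1$ show that $\|\one\{|\mathcal H-E|\le s\}u\|^2\lesssim s$ for $s\ge h$. We also have $yRu=Ryu-2R\nabla Ru$ and $\|\nabla Ru\|\le C(1+\|Ru\|)$. Therefore
\[
 \|Ru\|=\|R^*u\|\lesssim\eta^{-1/2},\qquad\||y|Ru\|\lesssim\eta^{-3/2}.
\]
The skew-adjoint generator of dilations, $\mathcal D=y\cdot\nabla+n/2$, satisfies
\[
 [\mathcal H,\mathcal D]=2\mathcal H-U_1,\qquad U_1=2U+y\cdot\nabla U=O(h|y|).
\]
The functions $Ru$ and $R^*u$ decay exponentially in $H^2$. Pairing the commutator with them gives
\[
 2m+2zm'=-\langle\mathcal Du,Ru\rangle-\langle R^*u,\mathcal Du\rangle+\langle R^*u,U_1Ru\rangle .
\]
Hence $|m'(z)|\lesssim\eta^{-1/2}+h\eta^{-2}$, and the same is true of $m_0$. The resolvent identity gives $|m-m_0|=|\langle R^*u,UR_0u\rangle|\lesssim h\eta^{-2}$. Use this bound for $\eta\ge h^{1/4}$, and integrate the derivative bounds downward from $\eta=h^{1/4}$. The result is
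\[
 |m(z)-m_0(z)|\lesssim h^{1/8}+h/\eta\lesssim(h/\eta)^{1/8}.
\]
By the regularity of $\fc_\xi$, we also have $|\pi^{-1}\operatorname{Im}m_0(z)-\fc(x,\xi)|\lesssim|E-\cE(x)|+\eta^{1/2}$.

Define a measure $\mathfrak s$ by $\|J\phi\|^2=\int|\phi|^2\,d\mathfrak s$, and let $\mathsf P_b$ be the Poisson kernel. Then $\mathsf P_b*\mathfrak s(\lambda)=\pi^{-1}\operatorname{Im}m(\cE(x)+\delta\lambda+i\delta b)$. Taking $\lambda=0$ and $b=1$ shows that $\int\jb\lambda^{-2}d\mathfrak s\lesssim1$. For $b=\varepsilon^{1/2}$ we obtain
\[
 |\mathsf P_b*\mathfrak s(\lambda)-\fc(x,\xi)|\lesssim\varepsilon^{1/16}\jb\lambda^3\qquad(\lambda\in\R).
\]
For $\delta|\lambda|\le\kappa/4$ this follows from the estimates above, since $h/(\delta b)\le\varepsilon^{1/2}$. For the other $\lambda$ it follows from $\mathsf P_b*\mathfrak s(\lambda)\lesssim b^{-1}\jb\lambda^2$ and $1\lesssim\varepsilon|\lambda|$. Integrate against $F=|\phi|^2$, and use $|F-\mathsf P_b*F|\le Cb\jb\lambda^{-2}|\phi|_N^2$.
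\end{proof}

\subsection{Reduction to lines}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Assume $\|g\|_{\mathcal A_q}=1$. By \eqref{eq:apriori}, we may suppose that $\varepsilon$ is small. Set $\kappa=\varepsilon^a$, where $a>0$ is so small that $\kappa^{-C}\varepsilon^{1/16}\le\kappa$ for each of the finitely many exponents $C$ met below. The parameter $K\in[1,1/\kappa]$ will be chosen last.

By \eqref{eq:resolution} and Lemma~\ref{lem:exterior}, and because $h/\kappa\le r$,
\begin{equation}\label{eq:packets}
 (2\pi h)^{n-1}\tau_\delta(g)=\frac1{2\pi r}\int_{X_{K+1}}\int_{\R^n}\langle J\psi,g(S)J\psi\rangle\,d\xi\,dx+O(K^{-1}+\varepsilon^{1/8}).
\end{equation}
On this domain, $\iint\|J\psi\|^2\le CK^nr$ by \eqref{eq:XK}. We divide the domain into
\[
 \Sigma_1=\{\cE(x)\le\kappa^{1/2},\ |\xi|^2\le2\kappa^{1/2}\},\qquad\Sigma_2=\{\cE(x)>\kappa^{1/2},\ |\xi|\le2\},
\]
and the remaining part $\Sigma_0$. For $n=1$, all spatial integrals below extend over points within $O(r/\kappa)$ of $\partial\Omega$, and these avoid $\cN$.

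\smallskip\noindent\emph{Packets off the energy surface.}
On $\Sigma_0$ we have $|\xi|^2-\cE(x)\ge c\kappa^{1/2}\jb\xi$. Apply the identity
\[
 (\bp^2-\cE(x))\gamma_x=\gamma_x\bigl(\delta A-V+V(x)\bigr)+2\bp\cdot(\bp\gamma_x)-(\bp^2\gamma_x)
\]
to $\psi(A)$, and divide by $\bp^2-\cE(x)$ on the relevant set of momenta. On $\supp\gamma_x$ we have $\delta+|V-V(x)|\le\kappa$, and each derivative of $\gamma_x$ contributes a factor $\kappa$. Thus \eqref{eq:resolution} and \eqref{eq:XK} give
\begin{equation}\label{eq:S0}
 \iint_{\Sigma_0}\|J\psi\|^2\le C\kappa h^n\delta^{-1}\int_{X_{K+2}}\varrho\le C\kappa K^nr .
\end{equation}

\smallskip\noindent\emph{Propagation along lines.}
Let $|\xi|\le2$ and $Y=(y-x)/r$. Then
\begin{equation}\label{eq:heis}
 i[A,Y]=2\bp,\qquad i[A,\bp]=-r\nabla V .
\end{equation}
For $b\in\{\kappa,1\}$, put $G=(I+ibA)^{-1}$ and
\[
 v_b=\delta^{-1/2}Gu_{x,\xi},\qquad v_b'=\kappa^{-1}\delta^{-1/2}G(\bp-\xi)u_{x,\xi},\qquad\mathfrak z_b^2=1+\|v_b\|^2+\|v_b'\|^2 .
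\]
The vector $v_b'$ is obtained from $v_b$ by replacing $\gamma$ with $-i\nabla\gamma$. The spectral parts of $v_b,v_b'$ with $|H-\mu|>1$ have bounded norm. By Lemma~\ref{lem:window}, the diagonal of $h^n\delta^{-1}G^*G\Pi_1$ is at most $C(b^{-1}+rw)$ off $\cN$. Hence
\begin{equation}\label{eq:z}
 \iint_{\Sigma_1\cup\Sigma_2}\mathfrak z_b^2\le CK^nr/b .
\end{equation}
Commuting $\bp$ and $Y$ through $G$ gives
\[
 (\bp-\xi)v_b=\kappa v_b'-brG(\nabla V)v_b,\qquad Yv_b=\delta^{-1/2}GYu_{x,\xi}+2bG\bp v_b,
\]
and $\delta^{-1/2}\|Yu_{x,\xi}\|\le\delta^{1/2}/\kappa\le\kappa$. By \eqref{eq:heis}, $e^{itA}Ye^{-itA}=Y+2t\bp+O(rt^2)$, with the error in operator norm. It follows that
\begin{equation}\label{eq:line}
 \|(Y-2t\xi)e^{-itA}v_b\|\le C\jb t^2(\kappa+b|\xi|)\mathfrak z_b .
\end{equation}

Let $f$, with $0\le f\le1$, be a mollification of $\one_\Omega$ at scale $\kappa^{1/8}r$. As a function of $Y$ it has Lipschitz constant $O(\kappa^{-1/8})$. Finite perimeter gives $\|\one_\Omega-f\|_{L^2}^2\le C\kappa^{1/8}r$. Define
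\[
 e_1(x,\xi)^2=\int\jb t^{-2}\,\|(Q-f)e^{-itA}J(\jb\lambda^{-2n})\|^2\,dt .
\]
Fourier inversion for $\jb\lambda^{2n}\phi$, together with \eqref{eq:resolution} and \eqref{eq:rho}, gives
\begin{equation}\label{eq:e1}
 \|(Q-f)J\phi\|\le Ce_1|\phi|_{2n+1},\qquad\iint e_1^2\le Ch^n\delta^{-1}\int|\one_\Omega-f|^2\varrho\le C\kappa^{1/8}r .
\end{equation}

\smallskip\noindent\emph{Slow packets.}
On $\Sigma_1$, write $J\psi=((1+i\lambda)\psi)(A)v_1$. Fourier inversion and \eqref{eq:line} give $\|YJ\psi\|\le C\kappa^{1/4}\mathfrak z_1$. Since $P^\perp J\psi=0$,
\[
 \|P^\perp QJ\psi\|\le\|(Q-f(x))J\psi\|\le C(e_1+\kappa^{1/8}\mathfrak z_1).
\]
Moreover, $|\langle J\psi,g(S)J\psi\rangle|\le\|J\psi\|^{2-2q}\|P^\perp QJ\psi\|^{2q}$. By H\"older's inequality, $\Sigma_1$ contributes $O(\kappa^{q/8}K^nr)$ to the integral in \eqref{eq:packets}.

\smallskip\noindent\emph{Slices of $\Omega$.}
We use two standard facts. For $\xi\ne0$ and almost every $x$, the set $\{t:x+2rt\xi\in\Omega\}$ agrees a.e.\ with a finite union of intervals, whose endpoints are the times at which the line meets $\partial^*\Omega$. The area formula gives
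\begin{equation}\label{eq:area}
 \int_{\R^n}\sum_{t:\,x+2rt\xi\in\partial^*\Omega}\Phi(x,t)\,dx=2r\iint\Phi(z-2rt\xi,t)\,|\xi\cdot\nu(z)|\,dt\,d\sigma(z).
\end{equation}
For $|\xi|\le2$, the segment $|t|\le1/\kappa$ has length at most $\sqrt r$. The pairs $(x,\xi)\in\Sigma_2$ for which it contains two or more crossings therefore have measure at most $Cr\kappa^{-1}\mathfrak m(\sqrt r)$. On $\Sigma_2$ we have $\|J\psi\|^2\le C\kappa^{-C}$ by Lemma~\ref{lem:weyl}, so these pairs contribute $O(\kappa r)$.

Let $\Sigma_2'$ be the rest of $\Sigma_2$. For almost every point of $\Sigma_2'$ there is a set $\cI$ as in Section~\ref{sec:hardy} such that
\[
 \one_\Omega(x+2rt\xi)=\one_\cI(t)\qquad\text{for a.e.\ }|t|\le1/\kappa .
\]
Its endpoint $t_0$ is the crossing time, or $\infty$ if there is no crossing.

\smallskip\noindent\emph{Comparison with the model.}
We verify the hypotheses of Theorem~\ref{thm:stable} on $\Sigma_2'$. Put $f_0(t)=f(x+2rt\xi)$ and
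\[
 e_2(x,\xi)^2=\int_{|t|\le1/\kappa}\jb t^{-2}\,|(\one_\Omega-f)(x+2rt\xi)|^2\,dt .
\]
Suppose that $\supp\check\phi\subset\R\setminus\cI$. The function $\phi_1=(1+i\kappa\lambda)\phi$ has the same property, and $J\phi=\phi_1(A)v_\kappa$. Fourier inversion and \eqref{eq:line} give
\[
 \|fJ\phi-(f_0(\mathsf t)\phi_1)(A)v_\kappa\|\le\int|\check\phi_1(t)|\,\|(f-f_0(t))e^{-itA}v_\kappa\|\,dt\le C\kappa^{7/8}\mathfrak z_\kappa|\phi|_4 .
\]
Next, $f_0\check\phi_1=(f_0-\one_\cI)\check\phi_1$ and $|f_0(\mathsf t)\phi_1|_N\le C\kappa^{-N/8}|\phi|_{N+1}$. Taking $N\ge2n+3$ in Lemma~\ref{lem:weyl}, we obtain
\[
 \|(f_0(\mathsf t)\phi_1)(A)v_\kappa\|^2\le\|Jf_0(\mathsf t)\phi_1\|^2\le C\bigl(\fc\,(e_2^2+\kappa)+\kappa\bigr)|\phi|_{N+1}^2,
\]
where $\fc=\fc(x,\xi)$. With \eqref{eq:e1}, these estimates bound $\|QJ\phi\|$. The same argument with $1-f$ bounds $\|(I-Q)J\phi\|$ when $\supp\check\phi\subset\cI$. Thus \eqref{eq:H1} and \eqref{eq:H2} hold with index $N+1$ and
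\[
 \fe^2=C\bigl(e_1^2+\kappa^{7/4}\mathfrak z_\kappa^2+\fc\,(e_2^2+\kappa)+\kappa\bigr).
\]

For $x\notin\cN$ we have $\int\fc(x,\xi)\,d\xi\le C$, because this integral equals $\frac12|S^{n-1}|\cE(x)^{n/2-1}$ when $\cE(x)>0$. Moreover,
\begin{equation}\label{eq:cmove}
 |\fc(x+2rt\xi,\xi)-\fc(x,\xi)|\le C\kappa^{-C}r\le C\kappa\qquad((x,\xi)\in\Sigma_2,\ |t|\le1/\kappa).
\end{equation}
The substitution $x'=x+2rt\xi$ therefore gives $\iint_{\Sigma_2}\fc\,e_2^2\le C\|\one_\Omega-f\|_{L^2}^2$. Together with \eqref{eq:z} and \eqref{eq:e1}, this yields
\[
 \iint_{\Sigma_2}\fc\le CK^nr,\qquad\iint_{\Sigma_2}\fe^2\le C\kappa^{1/8}K^nr .
\]
By Theorem~\ref{thm:stable} and H\"older's inequality,
\begin{equation}\label{eq:S2}
 \iint_{\Sigma_2'}|\langle J\psi,g(S)J\psi\rangle-\fc F_\cI|\le C\kappa^{\theta/8}K^nr .
\end{equation}

\smallskip\noindent\emph{The coefficient.}
If there is no crossing, then $F_\cI=0$. By \eqref{eq:area}, \eqref{eq:cmove} and \eqref{eq:Fdecay},
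\[
 \frac1{2\pi r}\iint_{\Sigma_2'}\fc F_\cI=\frac1\pi\iiint\fc(z,\xi)\,|\xi\cdot\nu(z)|\,F_\cI\,dt_0\,d\xi\,d\sigma(z)+O(\kappa).
\]
The integral on the right is over $|t_0|\le1/\kappa$ and $(z-2rt_0\xi,\xi)\in\Sigma_2'$. The orientation of $\cI$ depends only on $(z,\xi)$. Since $\frac12\int_{S^{n-1}}|\omega\cdot\nu|\,d\omega=c_{n-1}$, the definition of $\fc$ gives
\begin{equation}\label{eq:flux}
 \int_{|\xi|\le2}\fc(z,\xi)\,|\xi\cdot\nu(z)|\,d\xi=c_{n-1}\cE(z)^{(n-1)/2}\one_D(z)+O(\kappa)\qquad(z\in\partial^*\Omega).
\end{equation}
Enlarge the domain of integration to all $t_0\in\R$, $|\xi|\le2$ and $z\in\partial^*\Omega$. Every added triple falls into one of four classes.
\begin{itemize}
\item If $|t_0|>K/4$, the contribution is $O(K^{-1})$ by \eqref{eq:Fdecay}.
\item If $z\notin\Gamma_r$, it is $O(\varepsilon)$.
\item If $\cE(z)\le2\kappa^{1/2}$, it is $O(\kappa^{1/4})$ by \eqref{eq:flux}. For $n=1$ these points lie outside $D$.
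\item If the line has another crossing within distance $\sqrt r$ of $z$, it is $O(\kappa^{-C}\varepsilon)$.
\end{itemize}
By \eqref{eq:Fint} and \eqref{eq:flux}, the enlarged expression equals
\[
 \frac1\pi\cdot\frac{W(g)}{2\pi}\,c_{n-1}\int_D\cE^{(n-1)/2}\,d\sigma+O(\kappa)=C_\Omega W(g)+O(\kappa).
\]
Combine this with \eqref{eq:packets}, \eqref{eq:S0}, \eqref{eq:S2} and the bounds on $\Sigma_1$ and $\Sigma_2\setminus\Sigma_2'$. For some $\theta'>0$,
\[
 |(2\pi h)^{n-1}\tau_\delta(g)-C_\Omega W(g)|\le C(K^{-1}+K^n\kappa^{\theta'}).
\]
The choice $K=\kappa^{-\theta'/(n+1)}$ finishes the proof.
\end{proof}

\section{Global trace asymptotics}\label{sec:global}

\subsection{Smooth test functions}

\begin{lemma}\label{lem:C2}
Let $q$ be as in Section~\ref{sec:scale}, and let $g$ satisfy \eqref{hyp:g}. Then
\[
 |\tau_\delta(g)-(2\pi h)^{1-n}C_\Omega W(g)|\le Ch^{1-n}\bigl(\log(2+1/\varepsilon)\bigr)^{-3/2}.
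\]
\end{lemma}
\begin{proof}
The function $G=g\circ\beta$ and its first two derivatives are $O(e^{-2\pi q|k|})$. The kernel $\zeta(k)=(2\pi)^{-1}\int e^{iks-s^4}ds$ is even and entire, with integral one. Shifting the contour to $\operatorname{Im}s=\pm7$ shows that $|\zeta(k+ib)|\le Ce^{-7|k|+C|b|^{4/3}}$. For $\Lambda\ge1$, define $g_\Lambda$ by $g_\Lambda\circ\beta=G*\Lambda\zeta(\Lambda\,\cdot)$. On the strip $|\operatorname{Im}k|\le1/4$ we have $|\beta(1-\beta)|\asymp e^{-2\pi|\operatorname{Re}k|}$. Taylor's formula and the kernel bound therefore give
\[
 |g-g_\Lambda|(t)\le C\Lambda^{-2}[t(1-t)]^q\quad(0\le t\le1),\qquad\|g_\Lambda\|_{\mathcal A_q}\le Ce^{C\Lambda^{4/3}}.
\]
By \eqref{eq:apriori} and Theorem~\ref{thm:scale}, the error is at most $Ch^{1-n}(\Lambda^{-2}+e^{C\Lambda^{4/3}}\varepsilon^\theta)$. Take $\Lambda^{4/3}=1+c\log(2+1/\varepsilon)$ with $c$ small.
\end{proof}

\subsection{Summation over scales and the spectral endpoints}

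\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\int_h^1\psi((E-\mu)/\delta)^2\,d\delta/\delta$ takes values in $[0,1]$, and it equals one for $\mu-1\le E\le\mu-2h$. The operators $S$ and $QP_h^{\rm c}Q$ have the same nonzero eigenvalues. By \eqref{eq:norm} and Lemma~\ref{lem:window}, every bounded $g$ with $g(0)=0$ satisfies
\begin{equation}\label{eq:sum}
 \Tr g(QP_h^{\rm c}Q)=\int_h^1\tau_\delta(g)\,\frac{d\delta}\delta+O(\|g\|_\infty h^{1-n}).
\end{equation}

\smallskip\noindent\emph{Smooth functions.}
Let $g$ be as in Lemma~\ref{lem:C2}, extended by zero to $\R$. Then $\int_X|g'|\le C|X|^q$ for every measurable $X$. Under a self-adjoint perturbation of rank one and norm $s$, the eigenvalues of a Hermitian matrix move across nonoverlapping intervals of total length $s$. Adding the rank-one terms of $Q(P_h-P_h^{\rm c})Q$ one at a time, we obtain
\[
 |\Tr g(T_h)-\Tr g(QP_h^{\rm c}Q)|\le C\|P_h-P_h^{\rm c}\|_q^q\le Ch^{1-n}
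\]
from Proposition~\ref{prop:compare}. Hence
\[
 |\Tr g(T_h)-C_\Omega W(g)M_h|\le Ch^{1-n}\Bigl(1+\int_h^1\bigl(\log(2+1/\varepsilon)\bigr)^{-3/2}\,\frac{d\delta}\delta\Bigr).
\]
Under \eqref{hyp:M} and \eqref{hyp:Ch}, we have $\varepsilon\le C(\delta+(h/\delta)^c)$. The integral is then bounded, which proves \eqref{eq:sharp}.

In general the integral is $o(\log h^{-1})$, since $\varepsilon\to0$ as $\delta$ and $h/\delta$ tend to zero. Thus \eqref{eq:main} holds for $g\in C_c^2((0,1))$. By approximation from above and below, it holds for $g\in C_c((0,1))$.

\smallskip\noindent\emph{Endpoints.}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $E_h$. Split $g$ into a function in $C_c((0,1))$ and a function that is bounded by $|g|$ and supported in $\{t(1-t)\le\eta\}$. In both cases of the theorem $W(|g|)<\infty$. It therefore suffices to show that
\begin{equation}\label{eq:tail}
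 \lim_{\eta\downarrow0}\limsup_{h\downarrow0}\frac1{M_h}\sum_j\omega_g(\min\{\lambda_j,\eta\})=0 .
\end{equation}
In case (ii), Theorem~\ref{thm:moments} gives $\lambda_j\le\exp(-j/(CM_h))$. The normalized sum is then at most $C\int_0^1\omega_g(\min\{s,\eta\})\,ds/s$, which tends to zero by dominated convergence.

In case (i), take $q=1-1/n$ and apply \eqref{eq:sum} and \eqref{eq:apriori} to $\min\{t(1-t),\eta\}^q$. Proposition~\ref{prop:compare} and the inequality $s_{2j-1}(X+Y)\le s_j(X)+s_j(Y)$ transfer the bound from $(I-Q)P_h^{\rm c}Q$ to $(I-Q)P_hQ$. We obtain
\[
 \limsup_{h\downarrow0}\frac1{M_h}\sum_j\min\{\lambda_j,\eta\}^q\le C(\eta^qK^n+K^{-1}).
\]
Letting $\eta\downarrow0$ and then $K\to\infty$ proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
The function $s_\alpha$ satisfies \eqref{hyp:g} with $q=\alpha$ if $\alpha<1$, and with every $q<1$ if $\alpha\ge1$. Moreover $W(s_\alpha)=\frac{\pi^2}6(1+\alpha^{-1})$, see \cite{LSS} or \cite[Section~8]{MZ}, and $W(t(1-t))=1$. Apply Theorem~\ref{thm:main} to these two functions.
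\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{H\"older potentials}

The example opens a local spectral gap at the Fermi energy along a sequence of values of $h$. For periodic operators, the absence of the logarithm in a gap was proved by Pfirsch and Sobolev \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(a)}]
Let $V_0:\R\to[0,2]$ be smooth, equal to zero on $[-1,2]$ and to two outside a compact set, and let $V_0-1$ have exactly two zeros, both simple. Fix $a\in(\alpha,1)$ and put $d(x)=\dist(x,\{0,1\})$. Starting from $h_0=1/2$, choose a rapidly decreasing sequence with $1/h_k\in\pi\mathbb N$ for $k\ge1$. Choose $\ell_k\in\frac\pi2h_k\mathbb N\cap[\frac12h_{k-1}^2,h_{k-1}^2]$, and set
\[
 V_k=V_{k-1}+h_k^a\sin(2x/h_k)\,\one_{\{d\le\ell_k\}}\min\{1,(d/h_k^2-1)_+\}.
\]
The added term is Lipschitz, is supported in $\{h_k^2\le d\le\ell_k\}$, and has $C^\alpha$ norm $O(h_k^{a-\alpha})$. Thus $V=\lim V_k$ belongs to $C^\alpha$. It coincides with $V_0$ near the turning points, and $C_\Omega=\pi^{-2}$.

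Fix $k$, and write $h=h_k$, $\delta=h^a$, $r=h/\delta$, $A=(H_h-1)/\delta$ and $P=P_h$. Primes refer to the potential $V_{k-1}$, to which the preceding sections apply. Constants may depend on $h_1,\dots,h_{k-1}$, but not on $h$. We have $\|A-A'\|\le1$. Moreover, $V=V_{k-1}$ on $\{d\ge\ell_k\}$, and $V=\delta\sin(2x/h)+O(\delta h)$ on $\{d\le\ell_k\}$.

Let $Z=\{d\le3r\}$. Lemma~\ref{lem:window} gives $\|\one_Z\one\{|A'|\le s\}\|_2^2\le Cs$ for $s\ge1$. The Davis--Kahan theorem \cite{DK} gives $\|\one\{|A'|\ge s\}(P-P')\|\le2/s$. By dyadic summation and the resolvent identity,
\begin{equation}\label{eq:ex1}
 \|\one_Z(P-P')\|_2+\|\one_Z(A'+i)^{-1}\|_2+\|\one_Z(A+i)^{-1}\|_2\le C .
\end{equation}
Let $\chi$ be a smooth cutoff at scale $r$, equal to one on $\{d\le r\}$ and supported in $\{d\le2r\}$. Then $f=Q(1-\chi)$ is smooth. For a normalized eigenfunction $u$ with eigenvalue $\lambda<1$, Caccioppoli's inequality gives
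\begin{equation}\label{eq:ex2}
 \|P^\perp fu\|\le\frac{\|[H_h,f]u\|}{1-\lambda}\le\frac{C\delta\|\one_Zu\|}{1-\lambda}.
\end{equation}
By \eqref{eq:ex1}, it follows that $\|P^\perp f\one\{A\le-1/4\}\|_2\le C$. The same holds with primes.

The first gap of the Mathieu operator $-h^2\partial_x^2+\delta\sin(2x/h)$ has edges $1\pm\delta/2+O(\delta^2)$; see \cite[\S28.6]{DLMF}. Hence $\|(H_h-\lambda)v\|\ge\delta\|v\|/10$ if $|\lambda-1|\le\delta/4$ and $v$ is supported in $\{d\le\ell_k\}$. Apply this to nested cutoffs of an eigenfunction with such an eigenvalue. Each step gains a factor $Ch/\delta$, so $\|\one_Zu\|=O(h^M)$ for every $M$. There are $O(1/h)$ eigenvalues below one, and by \eqref{eq:ex2} those in $[1-\delta/4,1-h]$ contribute $O(1)$ to $\|P^\perp fP\|_2^2$.

The interval $[1-h,1]$ contains $O(1)$ eigenvalues. To see this, impose Dirichlet conditions at the four points where $d=\ell_k$, which changes counts by $O(1)$. The outer pieces are the same as for $V_{k-1}$, and Lemma~\ref{lem:window} bounds their contribution. The inner pieces contribute $O(1)$ because of the Mathieu gap. Altogether $\|P^\perp fP\|_2\le C$.

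Using these bounds and \eqref{eq:ex1}, we find
\[
 \|P^\perp QP\|_2\le\|P'^\perp Q\chi P'\|_2+C\le\|P'^\perp Q\one\{A'\le-1\}\|_2+C .
\]
Apply Theorem~\ref{thm:scale} to $V_{k-1}$ and $g(t)=t(1-t)$, and integrate over the energy scales between $c\delta$ and $1$. This bounds the square of the last norm by $\pi^{-2}\log\delta^{-1}+C$. If the $h_k$ decrease fast enough, then $\limsup_kM_{h_k}^{-1}\Tr E_{h_k}\le a\pi^{-2}<C_\Omega$.
\end{proof}

\subsection{Small exponents on sets of finite perimeter}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(b)}]
Choose disjoint open cubes $Z_k$ in a compact subset of $D$, and a rapidly decreasing sequence $h_k$. With $h=h_k$ and $\vartheta=h^{n/(n-1)}$, put
\[
 \Omega_k=Z_k\cap\bigcup_{j\in\mathbb Z^n}B(x_k+hj,\,h\vartheta^{1/n}),\qquad\Omega=\bigcup_k\Omega_k .
\]
The perimeter of $\Omega_k$ is $O(|Z_k|)$, so $\Omega$ has finite perimeter.

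Let $S_k=P_h\one_{\Omega_k}P_h$. The estimate \eqref{eq:elliptic}, used at scale $h$ and summed over the balls, gives $\|S_k\|\le C\vartheta$. The cube $Z_k$ carries at least $b_kh^{-n}$ orthonormal Dirichlet modes with $\langle u,(H_h-\mu)u\rangle\le-c$, where $b_k>0$. Since $H_h-\mu\ge-CP_h$, it follows that $\int_{Z_k}P_h(x,x)\,dx\ge cb_kh^{-n}$. By averaging over translations, we can choose $x_k$ so that $\Tr S_k\ge cb_k\vartheta h^{-n}$. Therefore
\[
 \|(I-P_h)\one_{\Omega_k}P_h\|_{2q}^{2q}=\Tr(S_k-S_k^2)^q\ge c\|S_k\|^{q-1}\Tr S_k\ge cb_kh^{qn/(n-1)-n}.
\]
The exponent is smaller than $1-n$. For the union of $\Omega_1,\dots,\Omega_{k-1}$, the corresponding quantity is $O_k(M_h)$ by Theorem~\ref{thm:moments}. For the union of the later sets it is at most one if $h_{k+1}$ is small, because $P_{h_k}$ has finite rank. The quasi-triangle inequality proves the assertion.
\end{proof}

\subsection{Failure of the Dini condition}

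This argument refines the spectral-bump construction of \cite[Theorem~1.4]{MZ}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(c)}]
Put $g_*(t)=\omega(t(1-t))$. Choose disjoint open intervals $I_k\Subset(0,1)$, converging to zero, with $W(g_*\one_{I_k})>k$. By \eqref{eq:main} for compactly supported functions, there are $h_k<1/k$ with $\Tr(g_*\one_{I_k})(T_{h_k})\ge kC_\Omega M_{h_k}$. Choose $\phi_k\in C_c(I_k;[0,1])$ equal to one at the finitely many eigenvalues of $T_{h_k}$ in $I_k$, with $W(\phi_k)\le2^{-k}$. The function $g=g_*\sum_k\phi_k$ has the required properties.
\end{proof}

\end{document}
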